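\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sdot}{\mathring{S}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1: #2.}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\grad}{grad}
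\DeclareMathOperator{\osc}{osc}

\title[Stability for anisotropic nearly umbilical hypersurfaces]{A short proof of the stability of non convex anisotropic nearly umbilical hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of De Rosa and Gioffr\`e: for $p>n$, a closed hypersurface in $\R^{n+1}$ whose trace-free anisotropic second fundamental form is small in $L^p$ is $W^{2,p}$-close to the Wulff shape, with a linear estimate. The argument compares the anisotropic normal with the position vector, and it needs neither a limiting procedure nor a linearization. It also shows that the a priori $L^p$-bound on the curvature, assumed in the original statement, can be dropped.
\end{abstract}
\maketitle

\section{Introduction}

For $n\ge2$, a closed connected hypersurface of $\R^{n+1}$ made of umbilical points is a round sphere. The classical proof is very short: the principal curvature is a constant $\lambda$, and therefore $\nu-\lambda X$ is a constant vector, where $\nu$ is the normal and $X$ is the position. Quantitative forms of this rigidity were found by De Lellis and M\"uller \cite{DLM} for surfaces and by Gioffr\`e \cite{Gio} for convex hypersurfaces. Perez \cite{Perez} and Roth and Scheuer \cite{RS} treated hypersurfaces with a given $L^p$-bound on the curvature, $p>n$.

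For an anisotropic surface energy the role of the sphere is played by the Wulff shape, see \cite{HeLi} for the corresponding rigidity theorem. De Rosa and Gioffr\`e established its $W^{2,p}$-stability, first among convex hypersurfaces \cite{DG1} and then, for $p>n$, without convexity but under a curvature bound \cite{DG2}. The second result is the main input for the stability theorems in \cite{Sch,SZ}. We know of no proof of it other than the original one.

The purpose of this paper is to obtain it by making the classical argument quantitative. This gives a much shorter proof, in which the curvature bound is never used.

\subsection*{The main result}
We first fix the setting. A \emph{closed hypersurface} $\Sigma\subset\R^{n+1}$ is smooth, embedded, compact, connected and without boundary, and $\nu$ is its outer unit normal. A smooth function $F\colon\Sn\to(0,\infty)$ is an \emph{elliptic integrand} if
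\[
A_F:=D^2F+F\Id
\]
is everywhere positive definite, where $D^2F$ is the intrinsic Hessian on the sphere.\footnote{This is the definition of \cite{DG1}; in the text of \cite{DG2} positivity is required of $D^2F$ in place of $A_F$, evidently a misprint. Connectedness is implicit in \cite{DG2}. It is necessary, as two disjoint copies of $2^{-1/n}\W$ show.} The \emph{Wulff shape} is
\[
\W:=\{F^*=1\},\qquad\text{where}\quad F^*(y):=\max_{x\in\Sn}\frac{\scal{y,x}}{F(x)}.
\]
The anisotropic second fundamental form of $\Sigma$ and its trace-free part are the endomorphisms of $T\Sigma$ given by
\[
S_F:=A_F|_\nu\circ d\nu,\qquad \Sdot_F:=S_F-\frac{\tr S_F}{n}\Id .
\]

\begin{teo}\label{Main}
Let $2\le n<p<\infty$ and let $F$ be an elliptic integrand. There are $\delta_0,C_0>0$, depending only on $n$, $p$ and $F$, for which the following holds. If a closed hypersurface $\Sigma\subset\R^{n+1}$ satisfies
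\begin{equation}\label{Hyp}
\Vol_n(\Sigma)=\Vol_n(\W),\qquad \norm{\Sdot_F}_{L^p(\Sigma)}\le\delta_0,
\end{equation}
then there are $c\in\R^{n+1}$ and $f\in C^\infty(\W)$ such that $\psi(y):=c+e^{f(y)}y$ is a diffeomorphism from $\W$ onto $\Sigma$, and
\begin{equation}\label{MainEst}
\norm{f}_{W^{2,p}(\W)}+\norm{\psi-\Id-c}_{W^{2,p}(\W)}\le C_0\norm{\Sdot_F}_{L^p(\Sigma)}.
\end{equation}
\end{teo}

This contains \cite[Theorem 1.2]{DG2} and, for $F\equiv1$, \cite[Theorem 1.3]{DG2}. Both statements assume in addition that $\norm{S_F}_{L^p(\Sigma)}\le c_0$, and their constants depend on $c_0$. The results of \cite{DG2} on quasi Einstein hypersurfaces are not considered here.

The proof in \cite{DG2} obtains a qualitative closeness from a compactness theorem for immersions, a regularity argument for the limit and the rigidity theorem. It then makes the closeness quantitative through the linear theory of \cite{DG1}, and removes the kernel of the stability operator by a degree argument. We use none of these steps.

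Our strategy rests on the anisotropic normal $\xi\colon\Sigma\to\W$, whose differential is $S_F$. Wherever $S_F$ is $L^p$-close to $\lambda\Id$, Morrey's inequality makes $\xi$ uniformly close to a map $Z=\lambda X+b$. Since $\scal{\xi,\nu}=F(\nu)>0$, also $\scal{Z,\nu}>0$, which is the condition for being star-shaped. Thus a single estimate provides the scale, the center and the radial parametrization. The gradient of the radius is then an explicit function of $\xi$, and differentiating it once gives \eqref{MainEst}. The curvature bound is avoided by working at the smallest scale on which the normal turns by a fixed angle.

Several ingredients come from earlier work. Graph charts controlled by the oscillation of the normal go back to Langer \cite{Langer}. Estimating $S_F-\lambda\Id$ in such charts, and comparing the constants $\lambda$ on overlaps, is the method of Perez \cite{Perez}, extended to the anisotropic case in \cite{DG1,DG2}. The identity $d\xi=S_F$ is standard, and serves in \cite{DG2} to prove a semicontinuity lemma. What we add is the direct passage from the local estimate to the global parametrization and to \eqref{MainEst}.

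\section{Notation and preliminaries}

\subsection*{Notation}
We use the symbols below.
\begin{center}
\begin{tabular}{c|l}
$\Vol_n$ & $n$-dimensional Hausdorff measure;\\
$X$ & position vector of $\Sigma$, so that $dX=\Id$ on $T\Sigma$;\\
$g$, $d_g$ & induced metric and geodesic distance of $\Sigma$;\\
$B^g_\rho(q)$ & open geodesic ball of $\Sigma$;\\
$\B^n_\rho$ & open ball of $\R^n$ centered at the origin;\\
$\nu_\W$, $\nabla$ & outer unit normal and Levi-Civita connection of $\W$;\\
$\partial$ & Euclidean derivative;\\
$C$ & a constant depending only on $n$, $p$, $F$, which may vary.
\end{tabular}
\end{center}

\subsection*{Preliminary results}
The function $F^*$ is Lipschitz and positively $1$-homogeneous, and $\W$ is a smooth convex hypersurface enclosing the origin. The map
\[
\Psi(x):=\grad F(x)+F(x)x
\]
is a diffeomorphism from $\Sn$ onto $\W$, with inverse $\nu_\W$ and differential $A_F$; see \cite[Section 2.5]{Schneider}. Consequently the \emph{anisotropic normal} $\xi:=\Psi\circ\nu\colon\Sigma\to\W$ satisfies
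\begin{equation}\label{Xi}
d\xi=S_F,\qquad \nu=\nu_\W\circ\xi,\qquad \scal{\xi,\nu}=F(\nu).
\end{equation}
A homothety of ratio $t>0$ leaves $\xi$ unchanged at corresponding points, divides $S_F$ by $t$, and multiplies $\norm{\Sdot_F}_{L^p}$ by $t^{n/p-1}$.

If $e,\nu$ are unit vectors and $w\perp\nu$, then $\scal{w,e}^2\le(1-\scal{e,\nu}^2)|w|^2$. Hence the orthogonal projection onto $e^\perp$ satisfies
\begin{equation}\label{Proj}
|w-\scal{w,e}e|\ge|\scal{e,\nu}|\,|w|\qquad\text{for every } w\perp\nu.
\end{equation}
We also recall Morrey's inequality: $\osc_{\B^n_2}v\le C\norm{\partial v}_{L^p(\B^n_2)}$ for $v\in W^{1,p}(\B^n_2)$ and $p>n$.

Finally we need two standard lemmas, whose short proofs are given in the Appendix. The first is a variant of the dev-Div inequality of linear elasticity, see \cite{BNPS}; compare also \cite[Proposition 1.11]{Perez}. The second is the geodesic lifting argument from the classification of space forms.

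\begin{lemma}\label{Flat}
For every smooth Lipschitz map $v\colon\B^n_2\to\R^n$ there is $\lambda\in\R$ such that
\[
\norm{\partial v-\lambda\Id}_{L^p(\B^n_2)}\le C\,\bigl\lVert\partial v-\tfrac1n(\divv v)\Id\bigr\rVert_{L^p(\B^n_2)}.
\]
\end{lemma}

\begin{lemma}\label{Lift}
Let $M$ be $\R^n$ or $\Sn$, let $a>0$, and let $P\colon B^g_R(q)\to M$ be a smooth map with $|dP[w]|\ge a|w|$ for all tangent vectors $w$. Set
\begin{itemize}
\item[(i)] $\Omega:=\B^n_{aR}$, if $M=\R^n$ and $P(q)=0$;
\item[(ii)] $\Omega:=\Sn$, if $M=\Sn$ and $aR>\pi$.
\end{itemize}
In both cases there is a smooth map $\phi\colon\Omega\to B^g_R(q)$ with $P\circ\phi=\Id$ and $\phi(P(q))=q$. In particular $\phi$ is a diffeomorphism onto an open subset of $\Sigma$, and $|d\phi[w]|\le|w|/a$.
\end{lemma}

\section{Proof of the main theorem}

We call a closed hypersurface \emph{star-shaped} if it does not contain the origin and $X/|X|$ maps it diffeomorphically onto $\Sn$. Since $\W$ is star-shaped, any such hypersurface has a \emph{radial parametrization}, that is, a diffeomorphism from $\W$ onto it of the form $y\mapsto e^{u(y)}y$ with $u\in C^\infty(\W)$.

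Theorem \ref{Main} follows from two propositions. The first finds a homothetic copy of $\Sigma$ on which $\xi$ is close to $X$. The second turns this closeness into an estimate for the radius.

\begin{prop}\label{Star}
Let $\Sigma$ satisfy \eqref{Hyp} with $\delta_0=\delta_0(n,p,F)$ small enough, and set $\epsilon:=\norm{\Sdot_F}_{L^p(\Sigma)}$. Then there are $t>0$ and $b\in\R^{n+1}$ such that $\Sigma':=t\Sigma+b$ is star-shaped, and its own $\xi$, $X$, $S_F$ satisfy
\[
\norm{\xi-X}_{C^0(\Sigma')}+\norm{S_F-\Id}_{L^p(\Sigma')}\le C\epsilon.
\]
\end{prop}

\begin{prop}\label{Radius}
Let $\Sigma$ be star-shaped, with radial parametrization $\psi(y)=e^{u(y)}y$. If
\[
\eta:=\norm{\xi-X}_{C^0(\Sigma)}+\norm{S_F-\Id}_{L^p(\Sigma)}
\]
is small enough, depending only on $n$, $p$, $F$, then $\norm{u}_{C^1(\W)}+\norm{u}_{W^{2,p}(\W)}\le C\eta$.
\end{prop}

\subsection*{Proof of Proposition \ref{Star}}
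Choose $m=m(F)\in(0,1]$ such that
\begin{equation}\label{m}
F\ge m,\qquad |\Psi|\le\frac1m,\qquad |\Psi(x)-\Psi(x')|\ge m\quad\text{whenever } |x-x'|\ge1.
\end{equation}
Set $a:=m^4/64$ and $K:=\lceil4/a\rceil$. These numbers depend only on $F$, so the constants $C$ may depend on them.

\step{1}{Choice of the scale}
There are two points of $\Sigma$ with orthogonal normals: given one point, maximize $\scal{X,e}$ for a unit vector $e$ tangent there. Hence the minimum
\[
r:=\min\{d_g(q,q'):\ |\nu(q)-\nu(q')|\ge1\}
\]
is well defined and positive. Let $q_0,q_1$ be points realizing it.

Fix $q\in\Sigma$, and let $\Pi_q$ be the orthogonal projection of $\R^{n+1}$ onto $T_q\Sigma\simeq\R^n$. On $B^g_r(q)$ we have $\scal{\nu,\nu(q)}>1/2$. By \eqref{Proj}, the map $P_q:=\Pi_q(X-q)$ satisfies $|w|/2\le|dP_q[w]|\le|w|$ there. Lemma \ref{Lift}(i) yields a graph chart
\begin{equation}\label{Chart}
\phi_q\colon\B^n_{r/2}\to U_q\subset\Sigma,\qquad P_q\circ\phi_q=\Id,\qquad |w|\le|d\phi_q[w]|\le2|w|,
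\end{equation}
where $U_q$ denotes its image. Moreover
\begin{equation}\label{Balls}
B^g_{r/2}(q)\subset U_q,\qquad \Vol_n(B^g_\rho(q))\ge\Vol_n(\B^n_{\rho/2})\quad\text{for }0<\rho\le r.
\end{equation}
Indeed, if $\gamma$ is a path from $q$ of length less than $r/2$, then $P_q\circ\gamma$ stays in $\B^n_{r/2}$. The paths $\gamma$ and $\phi_q\circ P_q\circ\gamma$ both lift it from $q$ under a local diffeomorphism, so they coincide. The volume bound holds because $\phi_q(\B^n_{\rho/2})\subset B^g_\rho(q)$.

Taking $\rho=r$ in \eqref{Balls} and using $\Vol_n(\Sigma)=\Vol_n(\W)$, we get $r\le C$. A dilation by $4/r$ multiplies $\norm{\Sdot_F}_{L^p}$ by $(r/4)^{1-n/p}$, which is at most $C$ because $p>n$. The volume condition is not needed again in this proof, and the conclusion concerns a homothetic copy of $\Sigma$. We may therefore assume that
\[
r=4,\qquad\norm{\Sdot_F}_{L^p(\Sigma)}\le C\epsilon.
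\]

\step{2}{The local estimate}
Consider $v:=\Pi_q\circ\xi\circ\phi_q\colon\B^n_2\to\R^n$. The restriction of $\Pi_q$ to the tangent spaces of $U_q$ is the inverse of $d\phi_q$, and $d\xi=S_F$ maps each of these spaces into itself. Thus
\[
\partial v=(d\phi_q)^{-1}\circ S_F\circ d\phi_q.
\]
Conjugation preserves the identity and the trace. By \eqref{Chart} it changes norms by a factor at most $2$, and the Jacobian of $\phi_q$ lies between $1$ and $2^n$. Lemma \ref{Flat} therefore gives $\lambda_q\in\R$ with
\begin{equation}\label{Local}
\norm{S_F-\lambda_q\Id}_{L^p(U_q)}\le C\epsilon.
\end{equation}

\step{3}{Comparison of $\xi$ with the position}
Define
\[
\lambda:=\lambda_{q_0},\qquad Z:=\xi(q_0)+\lambda(X-q_0).
\]
If $d_g(q,q')\le1$, then by \eqref{Balls} the set $U_q\cap U_{q'}$ contains $B^g_1(q)$, whose volume is at least $1/C$. So \eqref{Local} implies $|\lambda_q-\lambda_{q'}|\le C\epsilon$. Every point of $B^g_K(q_0)$ is reached from $q_0$ in $K$ steps of length at most $1$ along a minimizing geodesic. Hence
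\begin{equation}\label{Same}
\norm{S_F-\lambda\Id}_{L^p(U_q)}\le C\epsilon\qquad\text{for every }q\in B^g_K(q_0).
\end{equation}
Now $d(\xi-Z)=S_F-\lambda\Id$. Morrey's inequality in the chart $\phi_q$ shows that $\xi-Z$ oscillates by at most $C\epsilon$ on each of these sets $U_q$. Since $\xi-Z$ vanishes at $q_0$, summing over the same $K$ steps gives
\begin{equation}\label{Close}
|\xi-Z|\le C\epsilon\qquad\text{on }B^g_K(q_0).
\end{equation}

\step{4}{The hypersurface closes up}
Take $\delta_0$ so small that the right-hand side of \eqref{Close} is at most $m/2$. From \eqref{Xi} and \eqref{m} we obtain
\[
\scal{Z,\nu}\ge\frac m2,\qquad |Z|\le\frac2m\qquad\text{on }B^g_K(q_0).
\]
Furthermore $d_g(q_0,q_1)=4<K$, so that
\[
4|\lambda|\ge|Z(q_1)-Z(q_0)|\ge|\xi(q_1)-\xi(q_0)|-\frac m2\ge\frac m2.
\]
By \eqref{Proj}, the map $P:=Z/|Z|\colon B^g_K(q_0)\to\Sn$ then satisfies
\[
|dP[w]|=\frac{|\lambda|}{|Z|}\,|w-\scal{w,P}P|\ge\frac{|\lambda|\scal{Z,\nu}}{|Z|^2}\,|w|\ge\frac m8\cdot\frac m2\cdot\frac{m^2}4\,|w|=a|w|.
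\]
As $aK>\pi$, Lemma \ref{Lift}(ii) provides a right inverse $\phi\colon\Sn\to B^g_K(q_0)$ of $P$. Its image is open and compact, so it is the whole of the connected manifold $\Sigma$. Thus $B^g_K(q_0)=\Sigma$, and $P\colon\Sigma\to\Sn$ is a diffeomorphism.

The map $\phi$ is $1/a$-Lipschitz, so it sends a fixed finite $a$-dense subset of $\Sn$ to a $1$-dense subset of $\Sigma$. Therefore at most $C$ of the sets $U_q$ cover $\Sigma$, and \eqref{Same} gives $\norm{S_F-\lambda\Id}_{L^p(\Sigma)}\le C\epsilon$. Finally, if $V$ is the volume enclosed by $\Sigma$, the divergence theorem yields
\[
(n+1)\lambda V=\int_\Sigma\scal{Z,\nu}>0,
\]
whence $\lambda\ge m/8$.

We claim that $\Sigma':=Z(\Sigma)$ is the required homothetic copy. It is star-shaped because $P$ is a diffeomorphism, and the bound on $\norm{\xi-X}_{C^0(\Sigma')}$ is \eqref{Close}. By scaling,
\[
\norm{S_F-\Id}_{L^p(\Sigma')}=\lambda^{n/p-1}\norm{S_F-\lambda\Id}_{L^p(\Sigma)}\le C\epsilon.
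\]
This proves Proposition \ref{Star}. \qed

\subsection*{Proof of Proposition \ref{Radius}}
Set $\zeta:=\xi\circ\psi\colon\W\to\W$, so that $|\psi-\zeta|\le\eta$. Since $F^*(\psi)=e^u$ and $F^*(\zeta)=1$, we have $|e^u-1|\le C\eta$. Consequently
\begin{equation}\label{C0}
|u|+|\psi-\Id|+|\zeta-\Id|\le C\eta.
\end{equation}
For $w\in T_y\W$, the vector $d\psi[w]=e^u\bigl(w+\scal{\nabla u,w}y\bigr)$ is orthogonal to $\nu(\psi(y))$, which equals $\nu_\W(\zeta(y))$ by \eqref{Xi}. Solving for $\nabla u$ we find
\[
\nabla u(y)=G(y,\zeta(y)),\qquad G(y,z):=-\frac{\nu_\W(z)-\scal{\nu_\W(z),\nu_\W(y)}\nu_\W(y)}{\scal{\nu_\W(z),y}}.
\]
For $z=y$ the denominator is $F(\nu_\W(y))>0$ and the numerator is zero. So $G$ is smooth near the diagonal of $\W\times\W$, and it vanishes on the diagonal. We fix a smooth compactly supported map on $\R^{n+1}\times\R^{n+1}$, still called $G$, that agrees with it near this diagonal. For small $\eta$, \eqref{C0} allows us to write
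\begin{equation}\label{Grad}
\nabla u(y)=G(y,\zeta(y))-G(y,y).
\end{equation}
It follows that $|\nabla u|\le C\eta$, and hence $|d\psi-\Id|\le C\eta$. In particular the Jacobian of $\psi$ is $1+O(\eta)$.

Differentiating \eqref{Grad}, and using that $dG$ is bounded and Lipschitz, we get
\[
|\nabla^2u|\le C\bigl(|\zeta-\Id|+|d\zeta-\Id|\bigr).
\]
On the other hand, $d\xi=S_F$ gives
\[
d\zeta-\Id=(S_F-\Id)\circ d\psi+(d\psi-\Id).
\]
Therefore $|\nabla^2u|\le C\eta+C\,|S_F-\Id|\circ\psi$. Integrating and changing variables, we obtain $\norm{\nabla^2u}_{L^p(\W)}\le C\eta$. \qed

\subsection*{Conclusion}
\begin{proof}[Proof of Theorem \ref{Main}]
Let $\epsilon$ and $\Sigma'=t\Sigma+b$ be as in Proposition \ref{Star}. If $\delta_0$ is small, Proposition \ref{Radius} shows that the radial parametrization $y\mapsto e^{u(y)}y$ of $\Sigma'$ satisfies $\norm{u}_{C^1}+\norm{u}_{W^{2,p}}\le C\epsilon$. Its Jacobian is $1+O(\epsilon)$, so
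\[
t^n\Vol_n(\W)=t^n\Vol_n(\Sigma)=\Vol_n(\Sigma')=(1+O(\epsilon))\Vol_n(\W).
\]
Thus $|\log t|\le C\epsilon$. Set $f:=u-\log t$ and $c:=-b/t$. Then $\psi(y)=c+e^{f(y)}y$ parametrizes $\Sigma$, and $\norm{f}_{C^1}+\norm{f}_{W^{2,p}}\le C\epsilon$. Since $\psi-\Id-c=(e^f-1)\Id$, estimate \eqref{MainEst} follows.
\end{proof}

\begin{remark}
Embeddedness was used only to determine the sign of $\lambda$ in Step 4. For an immersed hypersurface with a unit normal field satisfying \eqref{Hyp}, the same argument shows that $P$ is injective. Such a hypersurface is therefore automatically embedded.
\end{remark}

\section{Appendix}

\subsection*{Proof of Lemma \ref{Flat}}
Write $\B=\B^n_2$ and $p'=p/(p-1)$. We use Bogovskii's theorem (\cite{Bog}, \cite[Theorem III.3.1]{Galdi}): every $\theta\in L^{p'}(\B)$ with zero mean is the divergence of a field $Y\in W^{1,p'}_0(\B,\R^n)$ with $\norm{\partial Y}_{L^{p'}}\le C(n,p)\norm{\theta}_{L^{p'}}$.

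Subtracting from $v$ a suitable map $x\mapsto\lambda x$, we may assume that $H:=\divv v$ has zero mean. Let $T:=\partial v-\frac Hn\Id$. It suffices to show that $\norm{H}_{L^p}\le C\norm{T}_{L^p}$. For $Y\in C^\infty_c(\B,\R^n)$, two integrations by parts give $\int H\divv Y=\int\tr(\partial v\,\partial Y)$, that is,
\[
\frac{n-1}{n}\int_\B H\divv Y=\int_\B\tr(T\,\partial Y).
\]
By density this holds for all $Y\in W^{1,p'}_0$. Take the field given by Bogovskii's theorem for $\theta$ equal to $|H|^{p-2}H$ minus its mean. Then
\[
\frac{n-1}{n}\norm{H}_{L^p}^p\le C\norm{T}_{L^p}\norm{H}_{L^p}^{p-1},
\]
and the lemma follows because $n\ge2$. \qed

\subsection*{Proof of Lemma \ref{Lift}}
The map $P$ is a local diffeomorphism. It pulls back the metric of $M$ to a metric $\tilde g\ge a^2g$ on $B^g_R(q)$, for which it is a local isometry. A $\tilde g$-geodesic from $q$ of length at most $\ell<aR$ has $g$-length at most $\ell/a<R$, so it stays in a compact subset of $B^g_R(q)$. Identify $T_q\Sigma$ with $T_{P(q)}M$ through $dP$. Then the exponential map $E$ of $\tilde g$ at $q$ is defined on $\{|w|<aR\}$, and $P\circ E=\exp_{P(q)}$. In case (i) we take $\phi:=E$.

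In case (ii), $\exp_{P(q)}$ identifies $\Sn$ with the ball $\{|w|\le\pi\}$ with its boundary collapsed to the point $-P(q)$. This boundary is connected since $n\ge2$, and $E$ maps it into the discrete set $P^{-1}(-P(q))$. So $E$ is constant on it, and $E=\phi\circ\exp_{P(q)}$ on the ball for a continuous map $\phi$ on $\Sn$. Being a continuous right inverse of a local diffeomorphism, $\phi$ is smooth.

In both cases $\phi$ is injective and $d\phi=(dP)^{-1}$, which gives the last assertion. \qed

\begin{thebibliography}{99}

\bibitem{BNPS} S. Bauer, P. Neff, D. Pauly and G. Starke, \emph{Dev-Div- and DevSym-DevCurl-inequalities for incompatible square tensor fields with mixed boundary conditions}, ESAIM Control Optim. Calc. Var. \textbf{22} (2016), 112--133.

\bibitem{Bog} M. E. Bogovskii, \emph{Solution of the first boundary value problem for an equation of continuity of an incompressible medium}, Dokl. Akad. Nauk SSSR \textbf{248} (1979), 1037--1040.

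\bibitem{DLM} C. De Lellis and S. M\"uller, \emph{Optimal rigidity estimates for nearly umbilical surfaces}, J. Differential Geom. \textbf{69} (2005), 75--110.

\bibitem{DG1} A. De Rosa and S. Gioffr\`e, \emph{Quantitative stability for anisotropic nearly umbilical hypersurfaces}, J. Geom. Anal. \textbf{29} (2019); arXiv:1705.09994.

\bibitem{DG2} A. De Rosa and S. Gioffr\`e, \emph{Absence of bubbling phenomena for non convex anisotropic nearly umbilical and quasi Einstein hypersurfaces}, J. Reine Angew. Math. \textbf{780} (2021); arXiv:1803.09118.

\bibitem{Galdi} G. P. Galdi, \emph{An introduction to the mathematical theory of the Navier--Stokes equations. Steady-state problems}, 2nd ed., Springer, 2011.

\bibitem{Gio} S. Gioffr\`e, \emph{A $W^{2,p}$-estimate for nearly umbilical hypersurfaces}, arXiv:1612.08570.

\bibitem{HeLi} Y. He and H. Li, \emph{Integral formula of Minkowski type and new characterization of the Wulff shape}, Acta Math. Sin. (Engl. Ser.) \textbf{24} (2008); arXiv:math/0703187.

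\bibitem{Langer} J. Langer, \emph{A compactness theorem for surfaces with $L_p$-bounded second fundamental form}, Math. Ann. \textbf{270} (1985), 223--234.

\bibitem{Perez} D. Perez, \emph{On nearly umbilical hypersurfaces}, Ph.D. thesis, Universit\"at Z\"urich, 2011.

\bibitem{RS} J. Roth and J. Scheuer, \emph{Explicit rigidity of almost-umbilical hypersurfaces}, Asian J. Math. \textbf{22} (2018); arXiv:1504.05749.

\bibitem{Sch} J. Scheuer, \emph{Stability from rigidity via umbilicity}, arXiv:2103.07178.

\bibitem{SZ} J. Scheuer and X. Zhang, \emph{Stability of the Wulff shape with respect to anisotropic curvature functionals}, arXiv:2308.15999.

\bibitem{Schneider} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
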